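\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newdefinition{definition}{Definition}
\newdefinition{remark}{Remark}
\newproof{proof}{{\bf Proof}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{frontmatter}

\title{A short proof of global well-posedness and grow-up rates for a sublinear pseudoparabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Khomrutai's well-posedness theorem for the equation $\partial_tu-\Delta\partial_tu=\Delta u+V(x,t)u^p$ in $\R^n$, $0<p<1$. Existence follows from one monotone iteration. The comparison principle follows from H\"older's inequality, which bounds all powers of the quotient of a subsolution and a supersolution by one fixed function. The argument needs no lower bound on $V$ and no smallness of $p$, so uniqueness for non-zero initial values holds for every non-negative potential of polynomial growth. The lower grow-up bounds, the classification of solutions with zero initial value, and the asymptotic grow-up rates are then deduced by comparison.
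\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper concerns non-negative solutions of the Cauchy problem
\begin{align}\label{Main}
\begin{cases}
\partial_tu-\Delta\partial_tu=\Delta u+V(x,t)u^p&x\in\R^n,\ t>0,\\
u(x,0)=u_0(x)\geq0&x\in\R^n,
\end{cases}
\end{align}
with $n\geq1$ and $0<p<1$. Write $\jx=(1+|x|^2)^{1/2}$. We assume that $V$ is a Borel function and that, for some $\sigma\geq0$ and every $T<\infty$,
\begin{align}\label{H1}\tag{H1}
0\leq V(x,t)\leq C_T\jx^\sigma\quad\mbox{on }Q_T=\R^n\times[0,T].
\end{align}
Decaying potentials are covered by $\sigma=0$. The initial value lies in the space $BC_a$ of continuous functions that are $O(\jx^a)$, where
\begin{align}\label{H2}\tag{H2}
a\geq a_0=\frac{\sigma}{1-p}.
\end{align}

For the heat equation with source $u^p$, Aguirre and Escobedo \cite{AE} proved uniqueness when $u_0\not\equiv0$ and found all solutions when $u_0\equiv0$. For (\ref{Main}) with $V=1$, existence is due to Cao, Yin and Wang \cite{CYW} and uniqueness to Khomrutai \cite{K15}. Unbounded, time-dependent potentials were treated by Khomrutai in \cite{K}, whose main result is global well-posedness in $BC_a$ \cite[Theorems 1, 4 and 5]{K}. Existence is proved there under (\ref{H1}) and (\ref{H2}). Comparison and uniqueness are proved for $u_0\not\equiv0$ under the further hypotheses
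\begin{align}\label{Old}
\underline\vartheta\lambda(t)|x|^\sigma\one_{\{|x|\geq1\}}\leq V\leq\overline\vartheta\lambda(t)|x|^\sigma,\qquad \sigma\in\{0\}\cup[(2-n)_+,\infty),
\end{align}
with $\lambda>0$ continuous, together with a smallness condition on $p$ unless $V=\lambda(t)|x|^\sigma$. That proof uses Lipschitz approximations for existence. For uniqueness it derives a sharp lower bound by three successive iterations, feeds it into a singular Gronwall inequality, and continues in time.

For related equations a shorter route is known, which goes back to Krasnosel'ski\u{\i}'s theory of concave operators \cite{Kr}. If a subsolution $v$ and a supersolution $u$ satisfy $v\leq Mu$ with $M\geq1$, then homogeneity gives $v\leq M^pu$, and so $v\leq u$. Verbitsky \cite{V}, who credits Nazarov for the observation, applies this to sublinear integral equations. Quotient arguments were recently used for $\partial_tu-\Delta u=|x|^{-\gamma}u^p$ by Ioku and Nitta (see the account in \cite[Section 1]{LM}) and by Loayza and Majdoub \cite{LM}; the latter work treats bounded subsolutions and is the closest to ours in method. In these proofs the main effort goes into showing that $v/u$ is bounded, which takes upper and lower estimates with matching profiles.

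Our proof also works with $r=v/u$, but it skips that step. We fix a large multiple $U$ of $e^{|x|/2}$ and a number $\beta\in(p,1)$ close to $p$, and show by H\"older's inequality that
\[
ur^m\leq U\quad\Longrightarrow\quad ur^{m\beta/p}\leq U\qquad(m\geq1).
\]
The case $m=1$ is the trivial bound $v\leq U$. Hence arbitrarily high powers of $r$ stay below $U/u$, which forces $r\leq1$. The only lower bound needed is $u\geq cte^{-2|x|}$, and the linear part of the equation already provides it. We have not found this iteration in the literature.

The outcome is the following statement (Theorems \ref{Exist}--\ref{Well}). \emph{Under (\ref{H1}) and (\ref{H2}) alone, and for every $0<p<1$, problem (\ref{Main}) has a global solution in $C([0,\infty);BC_a)$; if $u_0\not\equiv0$, the comparison principle holds and the solution is unique.} This contains the theorem of \cite{K}, without (\ref{Old}) and without the restriction on $p$. The complete proof occupies Sections \ref{Prelim}--\ref{SecComp}.

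The later sections are not needed for that proof. They show that the other main results of \cite{K} follow quickly once comparison is available. Section \ref{SecLow} gives the lower grow-up bounds, Section \ref{SecZero} classifies the solutions with $u_0\equiv0$, and Section \ref{SecAsy} gives the grow-up rates, with one correction (Remark \ref{Rates}). We take from \cite{K} the function spaces, the two notions of solution, and the use of an exponential lower bound for the Bessel kernel, but we invoke none of its results. Theorem numbers in \cite{K} refer to the arXiv version.

\section{Preliminaries}\label{Prelim}

\subsection{Function spaces and notation}

Put $q=1/(1-p)$. The norm of $BC_a$ is $\|\varphi\|_a=\sup_x\jx^{-a}|\varphi(x)|$, which is equivalent to each of the norms $\|\cdot\|_{R,a}$ of \cite{K}. A function on $Q_T$ is \emph{admissible} if it is Borel and bounded in absolute value by $C\jx^d$ for some $C,d$. A function on $\R^n\times[0,\infty)$ is admissible if it is so on every $Q_T$. Initial values are always non-negative, continuous and of polynomial growth. The letters $c,C$ denote positive constants, which may depend on $T$ in estimates on $Q_T$.

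\subsection{The Bessel potential and the Green operator}

Since $(1+|\xi|^2)^{-1}=\int_0^\infty e^{-s(1+|\xi|^2)}ds$, the operator $\CB=(I-\Delta)^{-1}$ is convolution with the radial probability density
\begin{align}\label{Kernel}
B(x)=\int_0^\infty(4\pi s)^{-n/2}e^{-s-|x|^2/(4s)}\,ds.
\end{align}
Define
\[
\CG(t)=e^{-t}\sum_{k=0}^\infty\frac{t^k}{k!}\CB^k,\qquad \CK g(t)=\int_0^t\CG(t-\tau)\CB g(\tau)\,d\tau.
\]
The operators $\CG(t)$ form a semigroup of convolutions with probability measures, and $\CK$ is integration against a non-negative kernel.

\begin{lemma}\label{Basic}
Let $\omega=\jx^d$ with $d\geq0$, or $\omega=e^{|x|/2}$.
\begin{enumerate}
\item[(1)] $\CB\omega\leq b\omega$ for some constant $b$. Consequently $\CG(t)\omega+\CK(t^{-\theta}\omega)\leq C\omega$ on $Q_T$ for each $0\leq\theta<1$.
\item[(2)] If $g$ is Borel and $|g|\leq C\omega$, then $\CB g$ is continuous.
\item[(3)] If $\varphi\geq0$ is positive on a set of positive measure, then $\CB\varphi\geq ce^{-2|x|}$.
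\end{enumerate}
\end{lemma}

\begin{proof}
From (\ref{Kernel}) and $|y|/2\leq s/2+|y|^2/(8s)$ we get $\int B(y)e^{|y|/2}dy\leq2^{1+n/2}$. Also $\omega(x-y)\leq C\omega(x)e^{|y|/2}$. Hence $\CB\omega\leq b\omega$ and $\CG(t)\omega\leq e^{bt}\omega$, which gives (1). The same two bounds show that $\CB g$ is the locally uniform limit of the continuous functions $(B\one_{\{|y|\leq k\}})*g$, which gives (2). Keeping only $1+|x|\leq s\leq2+|x|$ in (\ref{Kernel}) yields $B(x)\geq c(2+|x|)^{-n/2}e^{-5|x|/4}\geq ce^{-2|x|}$. Thus $\CB\varphi(x)\geq ce^{-2|x|}\int e^{-2|y|}\varphi(y)\,dy$, which gives (3).\qed
\end{proof}

\subsection{Mild solutions, supersolutions and subsolutions}

\begin{definition}
An admissible $u\geq0$ is a \emph{solution} of (\ref{Main}) if
\[
u=\CM u,\qquad\mbox{where }\CM u=\CG(t)u_0+\CK(Vu^p).
\]
It is an \emph{s-solution} if $\mu=e^tu$ satisfies
\[
\mu=\CM^s\mu,\qquad\mbox{where }\CM^s\mu=u_0+\int_0^t\CB\big(\mu+e^{(1-p)\tau}V\mu^p\big)(\tau)\,d\tau.
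\]
Replacing ``$=$'' by ``$\geq$'' or ``$\leq$'' defines (s-)supersolutions and (s-)subsolutions, respectively.
\end{definition}

The functions considered in \cite{K} belong to $C([0,T);BC_a)$, so they are admissible on $Q_{T'}$ for every $T'<T$.

\begin{lemma}\label{Equiv}
Assume (\ref{H1}). Every s-supersolution is a supersolution, every s-subsolution is a subsolution, and solutions coincide with s-solutions. If (\ref{H2}) holds, $u_0\in BC_a$, and a solution satisfies $u\leq C\jx^a$ on $Q_T$, then $u\in C([0,T];BC_a)$.
\end{lemma}

\begin{proof}
Let $Jg=\int_0^t\CB g\,d\tau$, so that $J^{k+1}g=\int_0^t\frac{(t-\tau)^k}{k!}\CB^{k+1}g\,d\tau$. By Lemma \ref{Basic}(1), $J^k\jx^d\leq\frac{(bt)^k}{k!}\jx^d$. Hence on admissible functions $I-J$ has the positive inverse $\sum_{k\geq0}J^k$. Applying it to $\mu-\CM^s\mu=(I-J)\mu-u_0-J(e^tVu^p)$ gives
\[
(I-J)^{-1}(\mu-\CM^s\mu)=e^t(u-\CM u),
\]
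and the first three assertions follow. For the last one, $\mu=u_0+Jg$ with $g=e^t(u+Vu^p)$, and $g\leq C\jx^a$ because $\sigma+ap\leq a$. So $\mu$ is continuous in $x$ by Lemma \ref{Basic}(2) and dominated convergence, and $\|\mu(t)-\mu(s)\|_a\leq C|t-s|$.\qed
\end{proof}

\section{Global existence}

\begin{theorem}[Global existence]\label{Exist}
Assume (\ref{H1}) and (\ref{H2}). For each $0\leq u_0\in BC_a$, problem (\ref{Main}) has a solution $u\in C([0,\infty);BC_a)$.
\end{theorem}

\begin{proof}
The map $\CM$ preserves order, so the iterates $\CM^k0$ increase with $k$. Fix $T$. By Lemma \ref{Basic}(1) and $\sigma+ap\leq a$,
\[
\CM(A\jx^a)\leq C(1+A^p)\jx^a\leq A\jx^a\quad\mbox{on }Q_T
\]
for large $A$. Hence $\CM^k0\leq A\jx^a$ on $Q_T$ for all $k$. By monotone convergence, $u=\lim_k\CM^k0$ satisfies $u=\CM u$. Lemma \ref{Equiv} gives its continuity.\qed
\end{proof}

\section{Comparison principle; well-posedness}\label{SecComp}

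\begin{theorem}[Comparison]\label{Comp}
Assume (\ref{H1}). Let $u$ be a supersolution and $v$ a subsolution on $Q_T$, with initial values $u_0\geq v_0$. Suppose that $u_0\not\equiv0$ or, more generally, that
\begin{align}\label{Pos}
u\geq ct^Ne^{-2|x|}\quad\mbox{on }Q_T\mbox{ for some }c,N>0.
\end{align}
Then $v\leq u$ on $Q_T$. The same holds for s-supersolutions and s-subsolutions.
\end{theorem}

\begin{proof}
If $u_0\not\equiv0$, then $u\geq\CG(t)u_0\geq te^{-t}\CB u_0$, so (\ref{Pos}) holds with $N=1$ by Lemma \ref{Basic}(3). At $t=0$ we have $v\leq v_0\leq u_0\leq u$. For $t>0$ put $r=v/u$ and $f=\CG(t)v_0$. Then
\[
f+\CK(Vu^p)\leq u,\qquad v\leq f+\CK(Vu^pr^p).
\]

{\it Step 1: H\"older's inequality.} At a fixed point $(x,t)$, the map $g\mapsto\CK(Vu^pg)(x,t)$ is integration against a measure. Add to this measure an atom of mass $f(x,t)$, at which we set $r=1$. The total mass is at most $u(x,t)$, so for $m\geq1$ H\"older's inequality gives $v\leq u^{1-1/m}\big(f+\CK(Vu^pr^{pm})\big)^{1/m}$. That is,
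\begin{align}\label{Holder}
ur^m\leq f+\CK(Vu^pr^{pm}).
\end{align}

{\it Step 2: the barrier.} Choose $\beta\in(p,1)$ so close to $p$ that
\[
\theta=N(\beta-p)<1\qquad\mbox{and}\qquad2(\beta-p)+\frac\beta2<\frac12.
\]
Let $U=Ae^{|x|/2}$. By (\ref{H1}) and (\ref{Pos}), $Vu^{p-\beta}U^\beta\leq CA^\beta t^{-\theta}e^{|x|/2}$ with $C$ independent of $A$. By Lemma \ref{Basic}(1) and $\beta<1$, we can fix $A$ so large that $v\leq U$ and
\begin{align}\label{Barrier}
f+\CK(Vu^{p-\beta}U^\beta)\leq C(1+A^\beta)e^{|x|/2}\leq U\quad\mbox{on }Q_T.
\end{align}

{\it Step 3: iteration.} Suppose that $ur^m\leq U$ on $\R^n\times(0,T]$ for some $m\geq1$, and let $m'=m\beta/p$. Then $u^pr^{pm'}=u^{p-\beta}(ur^m)^\beta\leq u^{p-\beta}U^\beta$. So (\ref{Holder}) with exponent $m'$ and (\ref{Barrier}) give $ur^{m'}\leq U$. Starting from $ur=v\leq U$, we obtain
\[
r\leq(U/u)^{(p/\beta)^k}\qquad(k=0,1,2,\dots).
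\]
Letting $k\to\infty$ at each point gives $r\leq1$. The last assertion follows from Lemma \ref{Equiv}.\qed
\end{proof}

\begin{theorem}[Well-posedness]\label{Well}
Assume (\ref{H1}) and (\ref{H2}), and let $0<p<1$. For each $0\leq u_0\in BC_a$ with $u_0\not\equiv0$, problem (\ref{Main}) has exactly one global solution, equivalently exactly one global s-solution. It belongs to $C([0,\infty);BC_a)$.
\end{theorem}

\begin{proof}
Theorem \ref{Exist} provides a solution in this space. By Theorem \ref{Comp}, any two solutions bound each other. Lemma \ref{Equiv} identifies solutions with s-solutions.\qed
\end{proof}

\begin{remark}
The remark after \cite[Theorem 4]{K} proposes an example in which comparison fails. It uses $\psi(t)w(x)$ as a supersolution, where $w>0$, $\Delta w+V(x)w^p=0$, $\psi'=\psi^p-\psi$ and $\psi(0)>1$. However,
\[
(\partial_t-\Delta\partial_t-\Delta)(\psi w)-V(\psi w)^p=\psi'w<0,
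\]
so this function is a strict subsolution, and there is no conflict with Theorem \ref{Comp}.
\end{remark}

\section{Lower grow-up bounds}\label{SecLow}

Let $\lambda>0$ be continuous on $[0,\infty)$, let $\sigma\geq0$, and suppose that
\begin{align}\label{H3}\tag{H3}
V\geq V_0=\lambda(t)|x|^\sigma\one_{\{|x|\geq1\}}.
\end{align}
Write $\lambda_*(t)=\int_0^t\lambda(\tau)\,d\tau$, $\rho(x,t)=(1+t+|x|^2)^{1/2}$ and $h=|x|^{a_0}\one_{\{|x|\geq1\}}$. By Lemma \ref{Moments}(3) in the Appendix, there is $\varepsilon_0>0$ such that $\CG(t)\CB h\geq\varepsilon_0\rho^{a_0}$ for all $t\geq0$.

\begin{theorem}[Lower grow-up]\label{Low}
Assume (\ref{H3}), and let $u$ be a supersolution or an s-supersolution with $u_0\not\equiv0$. Then, for $0<\theta\leq1$,
\[
u(x,t)\geq\big(\varepsilon_0(1-p)\lambda_*(\theta t)\big)^q\,\rho\big(x,(1-\theta)t\big)^{a_0}.
\]
\end{theorem}

\begin{proof}
The function $u$ is a supersolution for the potential $V_0$, which satisfies (\ref{H1}). Let $\phi=(\varepsilon_0(1-p)\lambda_*)^q$ and $z=\phi(t)|x|^{a_0}$. Then $\phi'=\varepsilon_0\lambda\phi^p$ and $V_0z^p=\lambda\phi^ph$, so
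\[
\CK(V_0z^p)\geq\int_0^t\phi'(\tau)\rho(x,t-\tau)^{a_0}d\tau\geq z.
\]
Thus $z$ is a subsolution with zero initial value, and $u\geq z$ by Theorem \ref{Comp}. Therefore $u\geq\CK(V_0z^p)$. Restricting the last integral to $[0,\theta t]$ gives the claim.\qed
\end{proof}

The choice $\theta=1$ gives $u\geq(\varepsilon_0(1-p)\lambda_*(t)|x|^\sigma)^q$, which is the bound of \cite[Theorem 2]{K}, now for all $\sigma\geq0$. Suppose in addition that
\begin{align}\label{H4}\tag{H4}
\sigma=0,\quad\mbox{or}\quad\lambda_*(\theta t)\geq c\lambda_*(t)\mbox{ for some }\theta\in(0,1)\mbox{ and all large }t.
\end{align}
Then we obtain the bound of \cite[Theorem 3]{K}, with $c$ independent of $u_0$:
\begin{align}\label{LowAsy}
u\geq c\lambda_*(t)^q\rho^{a_0}\quad\mbox{for large }t.
\end{align}

\section{Zero initial value; classification}\label{SecZero}

Write $V^\kappa(x,t)=V(x,t+\kappa)$. By the semigroup property, if $u$ is a solution then $u(\cdot,\kappa+t)$ is a solution with potential $V^\kappa$ and initial value $u(\kappa)$. Every solution is continuous, by Lemma \ref{Equiv} with $a$ large. The construction of the maximal solution and the use of time shifts below follow \cite{AE,K}.

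\begin{theorem}[Classification]\label{Class}
Assume (\ref{H1}), and let $V$ be continuous with $V(\cdot,t)\not\equiv0$ for each $t\geq0$. Then (\ref{Main}) with $u_0\equiv0$ has exactly one global solution $u_{*V}$ that is positive for $t>0$. It is the maximal solution, and it belongs to $C([0,\infty);BC_{a_0})$. The non-trivial solutions are exactly the functions $u_{*V^\kappa}(x,(t-\kappa)_+)$, $\kappa\geq0$.
\end{theorem}

\begin{proof}
First let $u$ be any solution, with any initial value, that is positive for $t>0$. Fix $T$, and choose a closed ball $D$ and $\delta\in(0,T]$ with $V\geq\delta$ on $D\times[0,\delta]$. Put $y(t)=\int_0^{\min\{t,\delta\}}\min_Du(\cdot,\tau)^p\,d\tau$. Since $\CG(s)\geq e^{-s}I$, Lemma \ref{Basic}(3) gives
\[
u\geq\CK(Vu^p)\geq\delta e^{-T}y(t)\,\CB\one_D\geq c\,y(t)e^{-2|x|}\quad\mbox{on }Q_T.
\]
Hence $y'\geq cy^p>0$ on $(0,\delta)$, so $y\geq ct^q$ on $[0,T]$. Thus $u$ satisfies (\ref{Pos}) with $N=q$ and with $c$ independent of $u$.

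Let $u_j$ be the solution with initial value $1/j$. By Theorem \ref{Comp}, the $u_j$ decrease and lie above every solution with zero initial value. By dominated convergence their limit $u_{*V}$ is such a solution, hence the maximal one. It is $O(\jx^{a_0})$ on each $Q_T$, so Lemma \ref{Equiv} gives its continuity in $BC_{a_0}$. It is positive for $t>0$, because the $u_j$ satisfy (\ref{Pos}) uniformly. Any solution that is positive for $t>0$ satisfies (\ref{Pos}), so by Theorem \ref{Comp} it lies above $u_{*V}$. This proves uniqueness.

Now let $u$ be non-trivial with $u_0\equiv0$, and put $\kappa=\inf\{t:u(t)\not\equiv0\}$. Then $u=0$ for $t\leq\kappa$. Since $u(t)\geq\CG(t-\tau)u(\tau)$ for $\tau<t$, we have $u>0$ for $t>\kappa$. Hence $u(\cdot,\kappa+t)=u_{*V^\kappa}$. Conversely, a change of the time variable shows that each listed function is a solution.\qed
\end{proof}

\begin{remark}
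This contains \cite[Theorems 6, 8 and 9]{K}, without the convexity condition imposed in the last of them. If $V=\lambda(t)\geq0$ is continuous and allowed to vanish, define $\kappa$ as above and compare with solutions that are constant in $x$. For $\kappa<\tau<t$ and $\eta>0$, Theorem \ref{Comp} gives
\[
\Big((1-p)\int_\tau^t\lambda\Big)^q\leq u(x,t)\leq\Big(\eta+(1-p)\int_\kappa^t\lambda\Big)^q.
\]
Letting $\tau\to\kappa$ and $\eta\to0$ gives the formula of \cite[Theorem 7]{K}.
\end{remark}

\section{Grow-up rates at large times}\label{SecAsy}

We now prescribe the growth of the initial value:
\begin{align}\label{H5}\tag{H5}
0<l_1=\liminf_{|x|\to\infty}|x|^{-a}u_0(x)\leq l_2=\limsup_{|x|\to\infty}|x|^{-a}u_0(x)<\infty.
\end{align}

\begin{theorem}[Grow-up rate]\label{Asy}
Assume (\ref{H2})--(\ref{H5}) and $V\leq C\lambda(t)\jx^\sigma$. For all large $t$, the solution of (\ref{Main}) satisfies
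\[
c\big(l_1t^{a/2}+\lambda_*(t)^qt^{a_0/2}\big)\leq\|u(t)\|_a\leq C\big(l_2t^{a/2}+\lambda_*(t)^qt^{a_0/2}\big).
\]
The constant $c$ is independent of $u_0$, and so is $C$ when $a>0$.
\end{theorem}

\begin{proof}
Choose $\ell\geq0$ with $\frac12l_1\jx^a-\ell\leq u_0\leq2l_2\jx^a+\ell$, and let
\[
F=l_2\rho^a+\ell+(\lambda_*\rho^\sigma)^q.
\]
Lemma \ref{Moments}(1) gives $\CG(t)u_0\leq CF$. For $\tau\leq t$,
\[
(VF^p)(\cdot,\tau)\leq C\lambda(\tau)\big(l_2^p\rho^{\sigma+ap}+\ell^p\rho^\sigma+\lambda_*(t)^{pq}\rho^{\sigma+a_0p}\big)(\cdot,\tau).
\]
Applying Lemma \ref{Moments}(2) to each term and using $\lambda_*\rho^\sigma\leq F^{1-p}$, we get $\CK(VF^p)\leq C\lambda_*\rho^\sigma F^p\leq CF$. So $AF$ is a global supersolution as soon as $C(1+A^p)\leq A$, and $u\leq AF$ by Theorem \ref{Comp}. Since $\rho^2\leq(1+t)\jx^2$ and $a\geq a_0$, the upper bound follows. The term $\ell$ is at most $l_2t^{a/2}$ for large $t$ if $a>0$, and is absorbed into $C$ if $a=0$.

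The second term of the lower bound is (\ref{LowAsy}) at $x=0$. For the first term we use $u\geq\CG(t)u_0$. If $a>0$, Lemma \ref{Moments}(1) gives $u(0,t)\geq cl_1t^{a/2}-\ell$. If $a=0$, Fatou's lemma gives $\liminf_{|x|\to\infty}u(x,t)\geq l_1$.\qed
\end{proof}

\begin{remark}\label{Rates}
Let $\lambda=\zeta(t)(1+t)^\nu$ with $\zeta(t)=t^{o(1)}$ as $t\to\infty$, which is the setting of \cite[Theorems 10--12]{K}. Then
\[
\lambda_*(t)^qt^{a_0/2}=t^{a_c/2+o(1)},\qquad a_c=\frac{\sigma+2(\nu+1)_+}{1-p}.
\]
So $\|u(t)\|_a$ is of exact order $t^{a/2}$ if $a>a_c$. It lies between $cl_1t^{a/2}$ and $t^{a/2+o(1)}$ if $a=a_c$. It is of exact order $\lambda_*(t)^qt^{a_0/2}$ if $a_0\leq a<a_c$.

In the last case, the lower bound $ct^{a_c/2}$ stated in \cite[Theorem 12]{K} follows when $\liminf_{t\to\infty}\zeta(t)>0$, but it fails in general. For $V=1/\log(e+t)$ and $u_0=1$ we have $a=0$ and $a_c=2q$, while the solution $u=(1+(1-p)\lambda_*)^q$ is of order $(t/\log t)^q$.
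\end{remark}

\section{Appendix}

The following estimates are used only in Sections \ref{SecLow} and \ref{SecAsy}.

\begin{lemma}\label{Moments}
Let $d\geq0$. With constants depending only on $n$ and $d$, and for all $0\leq\tau\leq t$:
\begin{enumerate}
\item[(1)] $c\rho(\cdot,t)^d\leq\CG(t)\jx^d\leq C\rho(\cdot,t)^d$;
\item[(2)] $\CG(t-\tau)\CB\,\rho(\cdot,\tau)^d\leq C\rho(\cdot,t)^d$;
\item[(3)] $\CG(t)\CB\big(|x|^d\one_{\{|x|\geq1\}}\big)\geq c\rho(\cdot,t)^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On polynomials, $\CB-I$ is the finite sum $\Delta+\Delta^2+\cdots$, which lowers the degree by at least two. Hence $\CG(t)\jx^{2k}=\sum_{j=0}^kt^jP_j(x)$ with $\deg P_j\leq2k-2j$, and so $\CG(t)\jx^{2k}\leq C\rho^{2k}$. Also $\CG(t)\jx^2=\jx^2+2nt\geq\rho^2$. Jensen's inequality now gives the upper bound for all $d$ and the lower bound for $d\geq2$. For $d<2$, the Cauchy--Schwarz inequality gives
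\[
\rho^4\leq\big(\CG(t)\jx^2\big)^2\leq\CG(t)\jx^d\cdot\CG(t)\jx^{4-d}\leq C\rho^{4-d}\,\CG(t)\jx^d.
\]

(2) Combine $\rho(x,\tau)^d\leq C(\jx^d+\tau^{d/2})$ with Lemma \ref{Basic}(1) and part (1).

(3) If $|y|\geq1$ and $x\cdot y\leq0$, then $|x-y|\geq\jx\geq1$. Since $B$ is radial,
\[
\CB\big(|x|^d\one_{\{|x|\geq1\}}\big)\geq\frac12\jx^d\int_{|y|\geq1}B(y)\,dy.
\]
Now apply $\CG(t)$ and use part (1).\qed
\end{proof}

\begin{thebibliography}{9}

\bibitem{AE} J. Aguirre, M. Escobedo, A Cauchy problem for $u_t-\Delta u=u^p$ with $0<p<1$. Asymptotic behaviour of solutions, Ann. Fac. Sci. Toulouse Math. (5) 8 (1986/87) 175--203.

\bibitem{CYW} Y. Cao, J. Yin, C. Wang, Cauchy problems of semilinear pseudo-parabolic equations, J. Differential Equations 246 (2009) 4568--4590.

\bibitem{K15} S. Khomrutai, Uniqueness and grow-up rate of solutions for pseudo-parabolic equations in $\R^n$ with a sublinear source, Appl. Math. Lett. 48 (2015) 8--13.

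\bibitem{K} S. Khomrutai, Global well-posedness and grow-up rate of solutions for a sublinear pseudoparabolic equation, J. Differential Equations 260 (2016) 3598--3657; arXiv:1504.02636.

\bibitem{Kr} M.A. Krasnosel'ski\u{\i}, Positive Solutions of Operator Equations, Noordhoff, Groningen, 1964.

\bibitem{LM} M. Loayza, M. Majdoub, Uniqueness and comparison for a singular parabolic equation with a concave nonlinearity, arXiv:2611.31119 (2026).

\bibitem{V} I.E. Verbitsky, Global pointwise estimates of positive solutions to sublinear equations, arXiv:2203.02531 (2022).

\end{thebibliography}

\end{document}
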